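\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\mz}{\setminus\{0\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{A short proof of the Miura--Tsai theorem\\ on point singularities of Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miura and Tsai showed that a small point singularity of a 3D stationary
Navier--Stokes flow is a Landau solution to leading order. We derive their
theorem from one local identity for the Stokes system and one scalar
integral inequality, without solving any auxiliary problem.

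{\it Keywords}: stationary Navier--Stokes equations, isolated singularity,
Landau solution, truncated fundamental solution.
\end{abstract}

\section{Introduction}

This note concerns isolated singularities of the stationary Navier--Stokes
equations
\begin{equation}\label{NS}
-\De u+(u\cdot\nb)u+\nb p=0,\qquad \div u=0
\end{equation}
in an open set $\Omega\subset\R^3$. A field $u\in L^2_{loc}(\Omega)$ is called
a {\it very weak solution} if $\div u=0$ in distributions and
\[
\int u\cdot\De\varphi+u_iu_j\,\pd_j\varphi_i=0
\]
for all divergence free $\varphi\in C_c^\infty(\Omega;\R^3)$. We write $B_R(x)$
for the open ball of radius $R$ about $x$, and $B_R=B_R(0)$.

Let $\Omega=B_2\mz$. Conditions under which the origin is a removable
singularity were found by Dyer--Edmunds \cite{DE}, Shapiro \cite{Sh},
Choe--Kim \cite{CK} and Kim--Kozono \cite{KK}. For instance, $u=o(|x|^{-1})$
is enough. The borderline condition
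\begin{equation}\label{bound}
|u(x)|\le \e|x|^{-1},\qquad 0<|x|<2,
\end{equation}
is not enough for any $\e>0$, as the solutions of Landau \cite{La} show.

Here is what we need about these solutions; see \cite[\S3]{KS}. To every
$b\in\R^3$ corresponds a Landau solution $U^b$ with pressure $P^b$. They are
smooth away from $0$, homogeneous of degrees $-1$ and $-2$, and satisfy
\begin{equation}\label{delta}
-\De u+\div(u\otimes u)+\nb p=b\,\delta,\qquad \div u=0
\end{equation}
as distributions in $\R^3$, where $\delta$ is the Dirac mass at $0$. We have
$U^0=0$. For $b\ne0$, in spherical coordinates with the polar angle $\theta$
measured from $b$,
\[
U^b=\frac2{|x|}\Big(\frac{2A\cos\theta-1-\cos^2\theta}{(A-\cos\theta)^2}\,e_r
-\frac{\sin\theta}{A-\cos\theta}\,e_\theta\Big),\quad
P^b=\frac{4(A\cos\theta-1)}{|x|^2(A-\cos\theta)^2},
\]
where $A>1$ is determined by
\[
\frac{|b|}{16\pi}=A+\frac{A^2}2\log\frac{A-1}{A+1}+\frac{4A}{3(A^2-1)}
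=\sum_{k\ge0}\Big(\frac43-\frac1{2k+3}\Big)A^{-2k-1}.
\]
In particular $1/A\le|b|/16\pi$, and so
\begin{equation}\label{Ub}
|U^b(x)|\le C|b|\,|x|^{-1}\qquad\text{if }|b|\le1 .
\end{equation}

Put $n=x/|x|$ and $d(x)=\min(|x|,\,2-|x|)$, and let
\[
T_{ij}=p\,\delta_{ij}+u_iu_j-\pd_iu_j-\pd_ju_i
\]
be the momentum flux of $(u,p)$. We give a new proof of the following result
of Miura and Tsai \cite[Theorem 1.1]{MT}.

\begin{theorem}\label{thm1}
For each $q\in(1,3)$ there is $C_*(q)>0$ with the following property. Let $u$
be a very weak solution of \eqref{NS} in $B_2\mz$ which obeys \eqref{bound}
with $\e\le C_*(q)$. Then $u$ has a pressure $p$, unique up to a constant, such
that \eqref{delta} holds in $B_2$ with $b_i=\int_{|x|=1}T_{ij}n_j$, and
\begin{equation}\label{pbound}
|p(x)|\le \frac{C\e}{|x|\,d(x)},\qquad 0<|x|<2 .
\end{equation}
Moreover,
\begin{equation}\label{main}
\norm{u-U^b}_{W^{1,q}(B_1)}+\sup_{0<|x|<1}|x|^{3/q-1}|u(x)-U^b(x)|\le C\e .
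\end{equation}
The constant $C$ does not depend on $q$, $\e$ or $u$.
\end{theorem}

The pressure bound is written as $|p|\le C|x|^{-2}$ in \cite{MT}, where it is
derived in $B_{3/2}$. Estimate \eqref{pbound} gives it in every $B_\rho$ with
$\rho<2$. A loss at $\pd B_2$ is unavoidable; see the remark ending Section 2.

The same tools give the weak $L^3$ version \cite[Theorem 1.2]{MT}, which is
obtained there by quoting the regularity theorem of \cite{KK}.

\begin{theorem}\label{thm2}
There are $\e_*,C_1>0$ such that every very weak solution $u$ of \eqref{NS} in
$B_{2.1}\mz$ with $\norm{u}_{L^3_{wk}(B_{2.1})}=\e\le\e_*$ satisfies
$|u(x)|\le C_1\e|x|^{-1}$ in $B_2\mz$. Hence Theorem \ref{thm1} applies to $u$
when $C_1\e\le C_*(q)$.
\end{theorem}

The proof of \eqref{main} in \cite{MT} cuts off $w=u-U^b$ and corrects its
divergence. It constructs a second, more regular solution of the localized
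problem by contraction, using the Dirichlet problem for the Stokes system and
inequalities in Lorentz spaces. A uniqueness lemma identifies the two
solutions, and a further interior estimate turns the Sobolev bound into the
pointwise one. Korolev and \v Sver\'ak \cite{KS} had earlier treated
$|x|\to\infty$, also by an existence and uniqueness argument; their expansion
is refined in \cite{JS}. See also \cite[Theorem 2.10]{CKPW} for a comparison of
singular solutions on $\R^3$ in pseudomeasure spaces, and \cite{ZWW} for the
MHD equations.

Our proof has none of these steps. We cut off the fundamental solution and
leave $w$ alone. This gives at once
\[
|w(x)|\le C\e+C\e\int_{B_2}\frac{|w(y)|}{|x-y|^2|y|}\,dy .
\]
The powers $|x|^{-a}$, $0<a\le1$, are eigenfunctions of the corresponding
integral operator on $\R^3$, and so the integral can be absorbed. The pointwise
bound thus comes first, and the Sobolev bound follows from it by the
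Calder\'on--Zygmund inequality.

The ingredients have known sources. The truncated fundamental solution is due
to Fujita \cite{Fu}; see also \cite[Ch.~IV]{Ga}. Lemma \ref{lem2} is essentially
\cite[Lemma 2.3]{MT}. We prove it in full, following the scaling and flux
arguments of \cite{MT,ST}. Weighted supremum norms and the integral
\eqref{eigen} are used in \cite{KS}, for the exponents $1<a<2$ that are relevant
at infinity. Adding a small multiple of a more singular weight is the
Phragm\'en--Lindel\"of device. What this note contributes is the direct
argument of Section 3, which replaces existence and uniqueness by absorption.

\section{Preliminaries}

The letter $C$ denotes absolute constants, and dependence on parameters is
shown by subscripts. Besides the facts on $U^b$ listed above, the proof of
Theorem \ref{thm1} uses two textbook results. One is the Calder\'on--Zygmund
inequality \cite[Ch.~III]{St},
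\begin{equation}\label{CZ}
\norm{\nb^2\psi}_{L^r}\le C_r\norm{\De\psi}_{L^r},
\qquad \psi\in C_c^\infty(\R^3),\quad 1<r<\infty .
\end{equation}
The other is the Sobolev embedding $W^{k,4}(B)\subset C^{k-1}(\bar B)$ for a
ball $B$ and $k\ge1$. By the Leibniz rule, it makes $W^{k,4}(B)$ an algebra.

Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and set
\[
\Phi=\frac{\chi(x)|x|}{8\pi},\qquad \eta=\De^2\Phi+\delta,\qquad
K_{ijl}=(\delta_{ij}\De-\pd_i\pd_j)\pd_l\Phi .
\]
Since $\De^2|x|=-8\pi\delta$, we have $\eta\in C_c^\infty(B_1)$. The $K_{ijl}$
are integrable functions supported in $B_1$, with $|K(x)|\le C|x|^{-2}$. For a
matrix field $F$ we write $(\div F)_j=\pd_lF_{jl}$ and
$(K*F)_i=K_{ijl}*F_{jl}$.

The first lemma is a mean value formula for the Stokes system
$-\De v+\nb\pi=\div F$, $\div v=0$. The pressure does not appear in it.

\begin{lemma}\label{lem1}
Let $R>1$ and $v,F\in L^1(B_R)$. Suppose that $\div v=0$ in $B_R$, and that
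$\De v+\div F$ vanishes on all divergence free test fields in $B_R$. Then
\begin{equation}\label{mean}
v=\eta*v+K*F\qquad\text{a.e.\ in }B_{R-1}.
\end{equation}
If also $F\in W^{k,r}(B_R)$, where $k\ge0$ and $1<r<\infty$, then
\begin{equation}\label{gain}
\norm{v}_{W^{k+1,r}(B_{R-1})}\le
C_{k,R}\norm{v}_{L^1(B_R)}+C_{k,r}\norm{F}_{W^{k,r}(B_R)} .
\end{equation}
\end{lemma}

\begin{proof}
Testing with curls shows that $\curl(\De v+\div F)=0$. As
$-\curl\curl=\De-\nb\div$ and $\div v=0$, we get
\[
\De^2v+(\De-\nb\div)\div F=0\qquad\text{in }B_R .
\]
Convolve with $\Phi$ and move all derivatives onto $\Phi$. The result is
$(\eta-\delta)*v+K*F=0$ in $B_{R-1}$, which is \eqref{mean}.

For $f\in C_c^\infty(\R^3)$, two applications of \eqref{CZ} give
\[
\norm{\nb^4(\Phi*f)}_{L^r}\le C_r\norm{\eta*f-f}_{L^r}\le C_r\norm f_{L^r}.
\]
Since also $K\in L^1$, convolution with $K$ is bounded from $L^r(\R^3)$ to
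$W^{1,r}(\R^3)$. Apply this to the derivatives of $F$ of order at most $k$,
extended by zero outside $B_R$. Each derivative of $\eta*v$ is bounded pointwise
by a multiple of $\norm v_{L^1(B_R)}$, and \eqref{gain} follows.
\end{proof}

The second lemma provides the pressure and the vector $b$.

\begin{lemma}\label{lem2}
Let $u$ be a very weak solution of \eqref{NS} in $B_2\mz$ which obeys
\eqref{bound} with $\e\le1$. Then $u$ is smooth in $B_2\mz$, all assertions of
Theorem \ref{thm1} preceding \eqref{main} hold, and $|b|\le C\e$.
\end{lemma}

\begin{proof}
Fix $x_0\in B_2\mz$ and an integer $m\ge3$, and let $R=d(x_0)/(2m+2)$. Then
$v(y)=Ru(x_0+Ry)$ is a very weak solution in $B_{m+1}$, and
$|v|\le\mu:=2R\e/|x_0|\le1$ there. Repeated use of \eqref{gain} with $r=4$ and
$F=-v\otimes v$ yields
\[
\norm v_{W^{k,4}(B_{m+1-k})}\le C_m\mu,\qquad k=1,\dots,m .
\]
The first step uses $|F|\le\mu^2$, and the others use the algebra property.
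Thus $\norm v_{C^{m-1}(B_1)}\le C_m\mu$. It follows that $u$ is smooth in
$B_2\mz$, with
\[
|\nb^ku(x)|\le C\e|x|^{-1}d(x)^{-k},\qquad k=1,2 .
\]

The field $\De u-(u\cdot\nb)u$ is curl free in the simply connected set
$B_2\mz$. So it equals $\nb p$ for a smooth $p$, unique up to a constant, and
$|\nb p|\le C\e|x|^{-1}d^{-2}$. Let $p$ vanish at one point of the unit sphere.
Integrating along that sphere and then along rays gives \eqref{pbound}.

Now $|T|\le C\e|x|^{-2}$ for $0<|x|\le1$, whence $|b|\le C\e$. Since $\div T=0$
in $B_2\mz$, the flux of $T$ through each sphere $|x|=\rho<2$ equals $b$. For
$\phi\in C_c^\infty(B_2)$ and $\rho\to0$ we therefore have
\[
-\int_{|x|>\rho}T_{ij}\,\pd_j\phi=\int_{|x|=\rho}T_{ij}n_j\phi
=b_i\phi(0)+O(\rho).
\]
So $\div T=b\delta$ in $B_2$. Also $\int_{|x|=\rho}|u|=O(\rho)$, so the same
integration by parts shows that the pointwise gradient of $u$ is its
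distributional gradient in $B_2$. In particular $\div u=0$ in $B_2$, and
$\div T=b\delta$ is the equation \eqref{delta}.
\end{proof}

{\it Remark.} No uniform bound $|p|\le C|x|^{-2}$ holds up to $\pd B_2$. Let
$0<h<1$ and translate the Landau solution with $b=c\e h\,e_3$ so that its
singular point is $(2+h)e_3$. For a small absolute $c>0$ it obeys \eqref{bound},
by \eqref{Ub}. As $h\to0$, its pressure tends to $0$ at $e_3$, but is of size
$\e/h$ at $2e_3$.

\section{Proof of main theorem}

By Lemma \ref{lem2}, only \eqref{main} remains to be shown. Let $\e\le1$ be so
small that $|b|\le1$, and set
\[
w=u-U^b,\qquad F=U^b\otimes U^b-u\otimes u=-u\otimes w-w\otimes U^b .
\]
From \eqref{bound}, \eqref{Ub} and $|b|\le C\e$,
\begin{equation}\label{rough}
|w|\le C\e|x|^{-1},\qquad |F|\le C\e|x|^{-1}|w|\qquad\text{in }B_2\mz .
\end{equation}
In particular $w,F\in L^1(B_2)$. As $u$ and $U^b$ solve \eqref{delta} with the
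same $b$, Lemma \ref{lem1} applies to $(w,F)$ with $R=2$.

\subsection{Pointwise bound}

There is an absolute constant $C_0$ such that
\begin{equation}\label{ineq}
|w(x)|\le C_0\e+C_0\e\int_{B_2}\frac{|w(y)|}{|x-y|^2|y|}\,dy
\qquad\text{for a.e.\ }x\in B_2 .
\end{equation}
For $|x|<1$ this follows from \eqref{mean} and \eqref{rough}. For $1\le|x|<2$ it
follows from \eqref{rough} alone. By rotation and scaling,
\begin{equation}\label{eigen}
\int_{\R^3}\frac{|y|^{-a}}{|x-y|^2|y|}\,dy=c_a|x|^{-a},\qquad 0<a\le1 .
\end{equation}
Here $c_a<\infty$, because the two singularities have orders $2$ and $1+a$,
both less than $3$, and the integrand decays like $|y|^{-3-a}$.

Take $a=\frac12(\frac3q-1)\in(0,1)$. For $\sigma>0$ let
\[
M_\sigma=\sup_{0<|x|<2}\frac{|w(x)|}{|x|^{-a}+\sigma|x|^{-1}} .
\]
This is finite by \eqref{rough}. It is also an essential supremum, since $w$ is
continuous away from $0$. Using \eqref{eigen} and $1\le2|x|^{-a}$ in
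\eqref{ineq}, we find
\[
M_\sigma\le2C_0\e+C_0\e(c_a+c_1)M_\sigma .
\]
If $C_0\e(c_a+c_1)\le\frac12$, then $M_\sigma\le4C_0\e$ for every $\sigma>0$.
Letting $\sigma\to0$ gives
\begin{equation}\label{point}
|w(x)|\le4C_0\e|x|^{-a},\qquad 0<|x|<2 .
\end{equation}
As $a<3/q-1$, this bounds the second term in \eqref{main}.

\subsection{$W^{1,q}$ regularity}

By \eqref{rough} and \eqref{point}, $|F|\le C\e^2|x|^{-1-a}$. Since
$(1+a)q=(3+q)/2<3$, we have $\norm F_{L^q(B_2)}\le C_q\e^2$. The first constant
in \eqref{gain} does not depend on the exponent $r$, so the case $k=0$, $r=q$
gives
\[
\norm w_{W^{1,q}(B_1)}\le C\e+C_q'\e^2 .
\]
Choose $C_*(q)$ to meet the smallness conditions above and also
$C_q'C_*(q)\le1$. The right side is then at most $(C+1)\e$, with $C$ independent
of $q$. Theorem \ref{thm1} is proved. \qed

\subsection{Proof of Theorem \ref{thm2}}

We combine \eqref{mean} with the usual decay iteration of Morrey type. We use
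the elementary bounds
$\int_{B_\rho}|f|^s\le C\rho^{3-s}\norm f_{L^3_{wk}(B_\rho)}^s$ for $s=1,2$, and
the fact that convolution with $|x|^{-2}$ is bounded from $L^{3/2}_{wk}(\R^3)$
to $L^3_{wk}(\R^3)$, see \cite{ON}.

Let $v$ be a very weak solution in $B_3$ with $\norm v_{L^3_{wk}(B_3)}\le\e$.
Fix $x\in B_1$ and put $N(\rho)=\norm v_{L^3_{wk}(B_{2\rho}(x))}$ for
$0<\rho\le1$. The rescaled solution $\rho v(x+\rho\,\cdot)$ has quasi-norm
$N(\rho)$ in $L^3_{wk}(B_2)$. Apply \eqref{mean} to it and take the quasi-norm
over $B_{2\tau}$, where $0<\tau\le\frac12$. This gives
\[
N(\tau\rho)\le C\tau N(\rho)+CN(\rho)^2\le C(\tau+\e)N(\rho).
\]
Fix $\tau$ so that $2C\tau\le\tau^{3/4}$, and let $\e\le\e_*:=\tau$. Then
$N(\tau^k)\le\tau^{3k/4}\e$ for all $k\ge0$. Summing over the shells
$\tau^{k+1}\le|x-y|<\tau^k$,
\[
\int_{B_1(x)}\frac{|v(y)|^2}{|x-y|^2}\,dy
\le C\sum_{k\ge0}\tau^{-k}N(\tau^k)^2\le C\e^2 .
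\]
Hence \eqref{mean} gives $|v|\le C\e$ a.e.\ in $B_1$.

For $x_0\in B_2\mz$, take $R=|x_0|/60$ and $v(y)=Ru(x_0+Ry)$. This is allowed
because $B_{3R}(x_0)\subset B_{2.1}\mz$. We obtain $|u|\le C\e/|x_0|$ a.e.\ in
$B_R(x_0)$, and the theorem follows. \qed

\end{document}
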